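\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Class groups of real quadratic function fields]
{CM curves, fibre products, and class groups of real quadratic function fields}
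\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two existence problems for ideal class groups of real quadratic function fields
are solved, with the finite constant field allowed to vary.
First, class number one occurs in every genus, and it does so over a positive
proportion of the prime fields. In any fixed characteristic it occurs in
arbitrarily large genus. Second, every finite abelian group of odd order is the
odd part of the class group of a real quadratic function field over $\FF_{2^f}$,
for all sufficiently large $f$.
Both problems require control of the rational points of a hyperelliptic jacobian
at all primes simultaneously. This is obtained from twists of maximal curves,
from complex multiplication combined with the geometric sieve, and from
jacobians that split into pairwise independent elliptic curves.
All results are unconditional. The corresponding problems over a fixed constant
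field remain open.
\end{abstract}

\maketitle

{\bf\em Keywords:} finite field, real quadratic function field, class number one,
hyperelliptic curves, complex multiplication, maximal curves.

\emph{2020 Mathematics Subject Classification}: 11R58, 11R29, 11G20, 14H40, 14K22.

\section{Introduction}\label{intro}

Let $\FF_q$ be a finite field of characteristic $p$. A \emph{real quadratic function field}
over $\FF_q$ is a separable quadratic extension $K$ of $\FF_q(t)$ in which the place
$t=\infty$ splits. Write $\cO_K$ for the integral closure of $\FF_q[t]$ in $K$, and $\Cl(\cO_K)$
for its ideal class group. The order of this group is the \emph{class number} of $K$.
Let $\cC/\FF_q$ be the smooth projective curve with function field $K$. Denote its genus by $g$,
its jacobian by $\cJ$, and its two points over $t=\infty$ by $P,P'$. Then
\begin{itemize}
\item[$*$] for odd $q$ one has $\cO_K=\FF_q[t][\sqrt D]$, where $D$ is monic, squarefree and of degree $2g+2$;
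\item[$*$] $\Cl(\cO_K)\cong \cJ(\FF_q)/\langle P-P'\rangle$;
\item[$*$] $\Cl(\cO_K)$ can be generated by $2g$ elements;
\item[$*$] class number one is only possible when $\cJ(\FF_q)$ is cyclic.
\end{itemize}

Since Artin's thesis \cite{Artin} these fields have been studied alongside real quadratic number
fields. For the latter, Gauss conjectured that class number one occurs for arbitrarily large
discriminants. The heuristics of Cohen and Lenstra \cite{CL} predict that moreover every finite
abelian group of odd order is the odd part of a class group. Both statements are open, and so are
their analogues over a fixed field $\FF_q$; see \cite{LV,AB} for the first one.

With $q$ allowed to vary, infinitely many real quadratic function fields of positive genus and
class number one were found by Schmidt \cite{Schmidt} and by Friesen and van Wamelen \cite{FvW}.
These fields have small genus; in \cite{FvW} the polynomial $D$ is a quartic.
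Classifications of class number one for $D$ of special shapes are given in \cite{FH,Bae}.
Perret \cite{Perret} showed that every finite abelian group is the class group of a ring of
$S$-integers in some global function field. The distribution of the $\ell$-part of the class
group of a quadratic function field, for a fixed prime $\ell$ and large $q$, is the subject of
\cite{Achter,EVW}. Such results do not determine a class group, since any prime up to about $q^g$
may divide its order. To our knowledge the following two problems have remained open, even
with $q$ varying.
\begin{itemize}
\item[(I)] Do real quadratic function fields of class number one exist in every genus, or at least in
arbitrarily large genus?
\item[(II)] Is every finite abelian group of odd order the odd part of $\Cl(\cO_K)$ for some real
quadratic function field $K$?
\end{itemize}

\vspace{\baselineskip}
We answer both affirmatively. By Thm.~\ref{primefields}, for every $g\geq 1$ a positive proportion
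of the primes $p$ admit a real quadratic function field over $\FF_p$ of genus $g$ and class number one.
By Thm.~\ref{squarefields} such a field also exists over $\FF_{r^2}$, for every large prime power
$r\equiv -1\bmod (2g+1)$. This gives unbounded genus in each characteristic.

Problem (II) is settled by Thm.~\ref{oddgroups}. If $A$ has odd order and can be generated by
$g=2^n-1$ elements, then over every sufficiently large field $\FF_{2^f}$ some real quadratic
function field of genus $g$ satisfies
\[ \Cl(\cO_K)\cong A\times(\ZZ/2\ZZ)^g .\]

Section~\ref{prelim} collects background material and reduces both problems to finding jacobians
whose group of rational points is cyclic up to a prescribed factor. Class number one is treated in
Section~\ref{one}, and arbitrary groups of odd order in Section~\ref{general}, which ends with
some questions.

\section{Preliminaries}\label{prelim}
\subsection{Double covers and their jacobians}
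Throughout, $\ell$ denotes a prime number. By a \emph{double cover} we mean a smooth, projective,
absolutely irreducible curve $\cC/\FF_q$ of genus $g\geq 1$, together with a separable morphism
$x\colon\cC\to\mathbb{P}^1$ of degree $2$ and a ramification point $W\in\cC(\FF_q)$.
There are at most $2g+2$ ramification points. If $P\in\cC(\FF_q)$ is not one of them, choose a
coordinate $t$ on $\mathbb{P}^1$ with its pole at $x(P)$. This makes $\FF_q(\cC)$ a real quadratic
function field, whose ring of integers we denote by $\cO(P)$. Since $P+P'\sim 2W$,
\begin{equation}\label{clformula}
\Cl(\cO(P))\cong \cJ(\FF_q)/\langle 2(P-W)\rangle .
\end{equation}

A function $h\notin\overline{\FF}_q(x)$ on $\cC$ generates the function field together with $x$, so
Riemann's inequality gives $g\leq \deg(h)-1$. In other words,
\begin{equation}\label{lowdegree}
\text{every function of degree at most $g$ on $\cC$ lies in $\overline{\FF}_q(x)$.}
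\end{equation}

Let $F$ be the $q$-Frobenius on $\cJ$ and $\Psi(T)\in\ZZ[T]$ its characteristic polynomial, so
$\Psi(k)=\deg(k-F)$ for $k\in\ZZ$. The group $\cJ(\FF_q)[\ell]$ lies in the kernels of both $1-F$
and $1+\ell-F$. If it is not cyclic, then $\ell^2$ divides $\Psi(1)$ and $\Psi(1+\ell)$.
Hence for every $\ell$, including $\ell=p$,
\begin{equation}\label{doubleroot}
\cJ(\FF_q)[\ell]\text{ not cyclic}\;\Longrightarrow\;\Psi(1)\equiv\Psi'(1)\equiv 0\bmod \ell .
\end{equation}

A nontrivial character $\psi$ of $\cJ(\FF_q)$ extends to the divisor class group by $\psi(W)=1$.
Its $L$-function is a polynomial of degree $2g-2$ that satisfies the Riemann hypothesis
(see \cite[Ch.~9]{Rosen}). This yields Weil's estimate
\begin{equation}\label{weil}
\Big|\sum_{P\in\cC(\FF_q)}\psi(P-W)\Big|\leq (2g-2)\sqrt q .
\end{equation}

\subsection{Choosing the place at infinity}
The next lemma transfers to jacobians the method by which Davenport \cite{Davenport} found
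primitive roots of the form $\theta+c$ in finite fields.

\begin{lem}\label{generate}
Given $g\geq 1$ and a finite abelian group $B$, there is a $q_0$ with the following property.
Let $q\geq q_0$ and let $\cC/\FF_q$ be a double cover of genus $g$ such that
$\cJ(\FF_q)\cong B\times Z$, with $Z$ cyclic of odd order.
Then $\Cl(\cO(P))\cong B$ for some unramified point $P\in\cC(\FF_q)$.
\end{lem}
\begin{proof}
Identify $\cJ(\FF_q)$ with $B\times Z$. Put $N=\#Z$, and let $s$ be the number of primes dividing $N$.
The indicator function of the set of generators of $\{0\}\times Z$ is
\[
(b,z)\longmapsto \frac{\varphi(N)}{N\cdot\#B}\sum_{\beta}\;\sum_{k|N}\frac{\mu(k)}{\varphi(k)}
\sum_{\text{ord}(\psi)=k}\beta(b)\psi(z),
\]
where $\beta$ and $\psi$ run over characters of $B$ and $Z$, respectively.
In the triple sum the trivial character has coefficient $1$, and the absolute values of all
coefficients add up to $2^s\#B$. By \eqref{weil}, the number of $P\in\cC(\FF_q)$ such that
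$P-W$ generates $\{0\}\times Z$ is therefore at least
\[
\frac{\varphi(N)}{N\cdot\#B}\Big(q+1-2g\sqrt q-2^s\,\#B\,(2g-2)\sqrt q\Big).
\]
Since $N\leq(4q)^g$, the divisor bound gives $2^s=O_g(q^{1/8})$. Also $\varphi(N)/N\geq 2^{-s}$.
So for large $q$ there are more than $2g+2$ such points, and one of them is unramified.
As $N$ is odd, $2(P-W)$ generates $\{0\}\times Z$ as well. Now apply \eqref{clformula}.
\end{proof}

\section{Class number one}\label{one}
Fix $g\geq 1$ and put $m=2g+1$. Over a field of characteristic not dividing $m$, and for $a\neq 0$,
let $\cC_a$ be the curve given by
\[ y^2+y=ax^m .\]
It has genus $g$, and $x$ is ramified at its unique point $\infty$ at infinity, which we take as $W$.
Write $\cJ_a$ for the jacobian. Multiplying $x$ by a primitive $m$-th root of unity defines an
automorphism $\sigma$ of $\cC_1$. Its characteristic polynomial on $\cJ_1$ is $1+T+\dots+T^{m-1}$.
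In characteristic $0$ this is read off from the regular differentials $x^{j-1}dx/(2y+1)$ for
$1\leq j\leq g$, and in general it follows by reduction. In particular $\deg(\sigma-1)=m$.

The class of $(0,0)-\infty$ is fixed by $\sigma$, and $m$ times this divisor is the divisor of $y$.
A proper divisor of $m$ is at most $g$, and $x$ is unramified at $(0,0)$, so by \eqref{lowdegree}
the class has order exactly $m$. Hence $\Ker(\sigma-1)$ is cyclic of order $m$.

Now suppose $q\equiv 1\bmod m$, and call $a\in\FF_q^\times$ \emph{admissible} if $a^{(q-1)/m}$ has
order $m$. For such $a$ take $\theta\in\overline{\FF}_q$ with $\theta^m=a$. The isomorphism
$\cC_a\to\cC_1$ given by $(x,y)\mapsto(\theta x,y)$ turns the $q$-Frobenius of $\cC_a$ into
$(x,y)\mapsto(\theta^{1-q}x^q,y^q)$. So the Frobenius endomorphisms of $\cJ_a$ and $\cJ_1$ are related by
\begin{equation}\label{twist}
F_a=\sigma F_1,
\end{equation}
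with $\sigma$ as above. If $\ell\neq p$ and $F_1$ is the identity on $\cJ_1[\ell]$, then
$\cJ_a(\FF_q)[\ell]$ embeds in $\Ker(\sigma-1)$. Thus for admissible $a$ and $\ell\neq p$,
\begin{equation}\label{smallprimes}
\cJ_1[\ell]\subseteq\cJ_1(\FF_q)\;\Longrightarrow\;\cJ_a(\FF_q)[\ell]\text{ embeds in }\ZZ/m\ZZ .
\end{equation}
We distinguish two cases in which $F_1$ is known explicitly.

\subsection{Case \texorpdfstring{$q=r^2,\; r\equiv -1\bmod m$}{q=r2, r=-1 mod m}}
\begin{pro}\label{maximal}
Let $r\equiv -1\bmod m$ be a prime power and let $a\in\FF_{r^2}^\times$ be admissible.
Then $\cJ_a(\FF_{r^2})$ is cyclic of odd order $(r^m+1)/(r+1)$, and $\#\cC_a(\FF_{r^2})=r^2-r+1$.
\end{pro}
\begin{proof}
The Hermitian curve $u^{r+1}+1=v^{r+1}$ covers $\cC_1$ via $x=(uv)^{(r+1)/m}$ and $y=u^{r+1}$.
Therefore $\cC_1$ is maximal over $\FF_{r^2}$, which means $F_1=-r$. By \eqref{twist} the eigenvalues
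of $F_a$ are the numbers $-r\zeta$ with $\zeta^m=1$ and $\zeta\neq 1$. This gives both point counts.
The number $(r^m+1)/(r+1)=1-r+\dots+r^{m-1}$ is odd and prime to $r$.

For $\ell\nmid rm$ the eigenvalues remain distinct in characteristic $\ell$, so
$\cJ_a(\FF_{r^2})[\ell]$ is cyclic by \eqref{doubleroot}. For $\ell|m$ one has $-r\equiv 1\bmod\ell$,
and \eqref{smallprimes} applies.
\end{proof}

\begin{thm}\label{squarefields}
Let $g\geq 1$. For every sufficiently large prime power $r\equiv -1\bmod (2g+1)$ there is a real
quadratic function field over $\FF_{r^2}$ of genus $g$ and class number one.

In particular, in every characteristic $p>0$ there are real quadratic function fields of class number
one and arbitrarily large genus.
\end{thm}
\begin{proof}
The first assertion follows from Prop.~\ref{maximal} and Lemma~\ref{generate} with $B=0$.
For the second, let $m$ be the odd part of $p^{2j}+1$. Since $4\nmid p^{2j}+1$, it tends to infinity
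with $j$. Take $r=p^{2jk}$ with $k$ odd and large.
\end{proof}

For prime $m$ the same argument can be made explicit.
\begin{pro}\label{explicit}
Let $m\geq 7$ be prime, and let $r\equiv -1\bmod m$ be a prime power with $6m^2\leq r\leq m^3$.
Then there is a real quadratic function field over $\FF_{r^2}$ of genus $(m-1)/2$ and class number one.
\end{pro}
\begin{proof}
Take $a$ admissible and $G=\cJ_a(\FF_{r^2})$. A prime $\ell$ dividing $\#G=(r^m+1)/(r+1)$ equals $m$ or is
$1\bmod 2m$. As $\#G\leq r^{m-1}<m^{3m}$, there are fewer than $3m$ such primes, and
\[ \sum_{\ell|\#G}\frac1\ell\leq\frac1m+\frac{1+\log(3m)}{2m}<\frac12 .\]
Since $G$ is cyclic, \eqref{weil} shows that at most $(r^2-r+1)/\ell+(m-3)r$ points
$P\in\cC_a(\FF_{r^2})$ satisfy $P-\infty\in\ell G$. So the number of $P$ such that $P-\infty$ generates $G$
is at least
\[ \tfrac12(r^2-r+1)-3m(m-3)r>0 .\]
Such a point is unramified, because $\#G$ is odd and larger than $1$. Now use \eqref{clformula}.
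\end{proof}

\begin{example}
The pair $m=29$, $r=2^{14}$ satisfies the conditions of Prop.~\ref{explicit}. So over $\FF_{2^{28}}$ there is
a real quadratic function field of genus $14$ and class number one.
\end{example}

\subsection{Case \texorpdfstring{$q=p\equiv 1\bmod m$}{q=p=1 mod m}}
Here $F_1$ is described by complex multiplication. Let $\zeta\in\mathbb{C}$ be a primitive $m$-th root of
unity, and put $k=\QQ(\zeta)$, $R=\ZZ[\zeta]$ and $d=\varphi(m)$.
For $s\in(\ZZ/m\ZZ)^\times$ and $\alpha\in R$, write $\alpha_s$ for the image of $\alpha$ under
$\zeta\mapsto\zeta^s$. For $j\not\equiv0\bmod m$ define
\[
\Phi_j=\Big\{s\in(\ZZ/m\ZZ)^\times\;:\;js^{-1}\bmod m\in\{1,\ldots,g\}\Big\},
\qquad \pi_j(\alpha)=\prod_{s\in\Phi_j}\alpha_s .
\]
Each $\Phi_j$ is a CM type, so it has $d/2$ elements, and $\Phi_{sj}=s\Phi_j$.
Three published results will be used.
\begin{itemize}
\item[(a)] (Weil \cite{Weil}.) For a prime ideal $\fp\nmid m$ of $R$ with $m$-th power residue
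character $\chi_\fp$, put
\[ J_j(\fp)=-\sum_{y\in R/\fp}\chi_\fp^j(y^2+y), \]
and extend $J_j$ multiplicatively to all ideals prime to $m$.
Then $J_j(\alpha R)=\pi_j(\alpha)$ whenever $\alpha\equiv1\bmod m^2$.
In particular $\pi_j(u)=1$ for units $u\equiv 1\bmod m^2$.
\item[(b)] (Siegel--Walfisz theorem for $k$; see \cite{Goldstein}.) Fix $c>0$. As $X\to\infty$, each ray class
modulo $\mathfrak m$ contains $(1+o(1))X/(h(\mathfrak m)\log X)$ prime ideals of norm at most $X$,
uniformly for moduli $\mathfrak m$ of norm at most $(\log X)^c$. Here $h(\mathfrak m)$ is the ray class number.
\item[(c)] (Ekedahl's geometric sieve \cite{Ekedahl}, in the form \cite[Thm.~3.3]{Bhargava}.)
Let $\cY\subset\mathbb{A}^d_\ZZ$ be a closed subscheme of codimension at least $2$, and let $H,M\geq2$.
The number of points of $\ZZ^d\cap[-H,H]^d$ that reduce into $\cY(\FF_\ell)$ for some $\ell>M$ is
$O_\cY(H^d/M+H^{d-1})$.
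\end{itemize}

Consider the polynomial
\[ \Psi_\alpha(T)=\prod_{j=1}^{m-1}\big(T-\zeta^j\pi_j(\alpha)\big). \]
Identify $R$ with $\ZZ^d$ by choosing a basis. The Galois group of $k$ permutes the factors, so the
coefficients of $\Psi_\alpha$ are polynomials over $\ZZ$ in the coordinates of $\alpha$.
Let $\cY\subset\mathbb{A}^d_\ZZ$ be defined by
\[ \Psi_\alpha(1)=\Psi_\alpha'(1)=0 .\]

\begin{lem}\label{codim}
The scheme $\cY$ has codimension at least $2$, and $\#\cY(\FF_\ell)=O_m(\ell^{d-2})$.
For $\ell\nmid m$, the point $\alpha=1$ does not lie in $\cY(\FF_\ell)$.
\end{lem}
\begin{proof}
Over an algebraically closed field of characteristic not dividing $m$, the linear forms $\alpha_s$ are
coordinates on $\mathbb{A}^d$. There $\cY$ is the union, over all $i\neq j$, of the sets
\[ \zeta^i\pi_i(\alpha)=\zeta^j\pi_j(\alpha)=1 .\]
If $\Phi_i=\Phi_j$ then this set is empty, since $\zeta^i\neq\zeta^j$. Otherwise choose
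$s\in\Phi_i\setminus\Phi_j$ and $s'\in\Phi_j\setminus\Phi_i$. The two equations determine $\alpha_s$ and
$\alpha_{s'}$ from the remaining coordinates, so the set has dimension $d-2$.
The estimate for $\#\cY(\FF_\ell)$ follows, as the degrees of the equations do not depend on $\ell$.
Finally, $\Psi_0(1)=1$ shows that $\cY$ contains no full fibre of $\mathbb{A}^d_\ZZ$, and $\Psi_1(1)=m$
gives the last assertion.
\end{proof}

\begin{pro}\label{cyclicprimes}
The primes $p\equiv1\bmod m$ for which $\cJ_a(\FF_p)$ is cyclic of odd order for some $a\in\FF_p^\times$
have positive lower density among all primes.
\end{pro}
\begin{proof}
Regard $\cJ_1$ over $k$. The absolute Galois group of $k$ commutes with $\sigma$, which has distinct
eigenvalues on each Tate module. So $k(\cJ_1[2m])$ is abelian over $k$. It is therefore contained in the ray class
field modulo some positive integer $Q_0$, and we may assume $2m^2|Q_0$.
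Let $z\geq Q_0$ be a parameter to be chosen below, and put $Q=Q_0\prod_{\ell\leq z}\ell$.
Let $S(X)$ be the set of prime ideals of degree one and norm at most $X$ that have the form $\fp=\alpha R$
with $\alpha\equiv1\bmod Q$. Only $O(\sqrt X)$ prime ideals of norm at most $X$ have higher degree, so by (b)
\begin{equation}\label{sizeS}
\#S(X)\sim \frac{X}{h(Q)\log X}.
\end{equation}

Take $\fp=\alpha R$ in $S(X)$, with $R/\fp=\FF_p$, and choose $a\in\FF_p^\times$ such that
$\chi_\fp(a)=\zeta^{-1}$. Then $a$ is admissible. Counting the solutions $x$ for each $y$ gives
\[\#\cC_a(\FF_p)=p+1-\sum_{j=1}^{m-1}\zeta^jJ_j(\fp).\]
The same count over the extensions of $\FF_p$, together with the Hasse--Davenport relation, shows that the
$\zeta^jJ_j(\fp)$ are the eigenvalues of $F_a$. By (a), the characteristic polynomial of $F_a$ is $\Psi_\alpha$.
We now treat the primes $\ell$ in three ranges.

\vspace{.5\baselineskip}\noindent
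{\bf Small primes.} The prime $\fp$ splits completely in $k(\cJ_1[2m])$. So \eqref{smallprimes} shows that
$\#\cJ_a(\FF_p)$ is odd and that $\cJ_a(\FF_p)[\ell]$ is cyclic for $\ell|m$.
For any other $\ell$, by \eqref{doubleroot} cyclicity can only fail if
\begin{equation}\label{bad}
\alpha\bmod\ell\in\cY(\FF_\ell).
\end{equation}
By Lemma~\ref{codim} this does not happen for such $\ell\leq z$, since then $\alpha\equiv1\bmod\ell$.

\vspace{.5\baselineskip}\noindent
{\bf Intermediate primes.} Let $z<\ell\leq(\log X)^2$. We discard the $O((\log X)^2)$ ideals $\fp$ that divide
such an $\ell$. Write $U_Q$ for the group of units of $R$ congruent to $1$ modulo $Q$. The ray classes modulo
$Q\ell$ that are trivial modulo $Q$ form the quotient of $(R/\ell R)^\times$ by the image of $U_Q$.
By (a), the set $\cY(\FF_\ell)$ is stable under multiplication by $U_Q$. So \eqref{bad} is a condition on the
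ray class of $\fp$ modulo $Q\ell$. Among the classes just described, the proportion satisfying it is at most
\[ \frac{\#\cY(\FF_\ell)}{\#(R/\ell R)^\times}\leq\frac{\#\cY(\FF_\ell)}{(\ell-1)^d}\leq\frac{c_m}{\ell^2}, \]
with $c_m$ depending only on $m$. Fix $z$ so large that $c_m\sum_{\ell>z}\ell^{-2}\leq 1/2$.
By (b), at most $(\frac12+o(1))\#S(X)$ elements of $S(X)$ satisfy \eqref{bad} for some $\ell$ in this range.

\vspace{.5\baselineskip}\noindent
{\bf Large primes.} As $U_Q$ has finite index in $R^\times$, every $\fp\in S(X)$ has a generator
$\alpha\equiv1\bmod Q$ whose coordinates are $O_Q(X^{1/d})$. By (c) and Lemma~\ref{codim}, the number of such $\alpha$
satisfying \eqref{bad} for some $\ell>(\log X)^2$ is
\[ O_Q\big(X/(\log X)^2+X^{1-1/d}\big), \]
which is $o(\#S(X))$.

\vspace{.5\baselineskip}
So at least $(\frac12-o(1))\#S(X)$ of the ideals in $S(X)$ yield a cyclic group of odd order.
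At most $d$ of them lie over a given $p$, and \eqref{sizeS} finishes the proof.
\end{proof}

Combining Prop.~\ref{cyclicprimes} with Lemma~\ref{generate} for $B=0$ answers Problem (I) over prime fields.
\begin{thm}\label{primefields}
For every $g\geq1$, the primes $p$ admitting a real quadratic function field over $\FF_p$ of genus $g$ and
class number one have positive lower density among all primes.
\end{thm}

\begin{remark}
Substituting $x=b+1/t$ shows that in odd characteristic the principal ideal domains constructed in this section are
the rings
\[ \FF_q[t]\Big[\sqrt{t\big(t^{2g+1}+4a(bt+1)^{2g+1}\big)}\,\Big] \]
for suitable $a,b\in\FF_q$.
\end{remark}

\begin{remark}
Twists of $y^2+y=x^m$ and their Jacobi sums were used by Buhler and Koblitz \cite{BK} to search for jacobians of
nearly prime order. For CM elliptic curves over $\QQ$, the density of primes of cyclic reduction was obtained
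unconditionally by M.\,R.~Murty \cite{Murty}. In Prop.~\ref{cyclicprimes} the twist has two functions. It removes
the rational $2$-torsion, and it separates eigenvalues of Frobenius that belong to the same CM type.
\end{remark}

\section{General groups of odd order}\label{general}
In this section $q=2^f$, an integer $n\geq1$ is fixed, and $g=2^n-1$. Choose $\delta\in\FF_q$ of absolute
trace $1$. For $v\in\FF_q^\times$ consider the ordinary elliptic curve
\[ E_v\colon\; Y^2+XY=X^3+\delta X^2+vX .\]
Its discriminant is $v^2$ and its $j$-invariant is $v^{-2}$. So different $v$ give non-isomorphic curves, and
$\text{Aut}(E_v)=\{\pm1\}$. We first construct a double cover whose jacobian is built from $g$ of these curves, and
then study how the groups $E_v(\FF_q)$ vary.

\subsection{A fibre product}
\begin{pro}\label{fibre}
Let $V\subseteq\FF_q$ be an $\FF_2$-subspace of dimension $n$. There is a double cover $\cC/\FF_q$ of genus $g$ with
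\[ \cJ(\FF_q)\cong(\ZZ/2\ZZ)^g\times\prod_{v\in V\setminus\{0\}}E_v(\FF_q)_{\rm odd}. \]
\end{pro}
\begin{proof}
Let $L$ be obtained from $\FF_q(X)$ by adjoining the roots of $y^2+y=v/X$ for all $v\in V$, and let $K=L(w)$
with $w^2+w=X+\delta$. Every nontrivial $\FF_2$-linear combination of $X+\delta$ and the $v/X$, for $v$ in a basis
of $V$, has a simple pole. So $K$ has constant field $\FF_q$ and is Galois over $\FF_q(X)$ with group
$\Gamma\cong(\ZZ/2\ZZ)^{n+1}$. Its quadratic subextensions are given by
\[ y^2+y=v/X,\qquad y^2+y=X+\delta,\qquad y^2+y=X+\delta+v/X \]
with $v\in V\setminus\{0\}$. Those of the first two kinds have genus $0$. The substitution $Y=Xy$ identifies
the third kind with $E_v$.

Let $\cC$ be the curve with function field $K$. For a subgroup $H\subseteq\Gamma$, write $N_H\in\ZZ[\Gamma]$ for
the sum of its elements. Then
\[ \sum_{[\Gamma:H]=2}N_H=2^n+(2^n-1)N_\Gamma, \]
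and $N_\Gamma$ acts as $0$ on $\cJ$. Consider the norm and conorm maps between $\cJ$ and the product of the
jacobians of the quadratic subextensions. By the displayed identity, their composition on $\cJ$ is multiplication by
$2^n$. The same holds on the product, because the component between two different subextensions factors through the
jacobian of $\mathbb{P}^1$. So there is an $\FF_q$-isogeny $\cJ\to\prod_vE_v$ of degree a power of $2$.
This shows that $\cC$ has genus $g$, and it identifies the odd part of $\cJ(\FF_q)$.

The same reasoning shows that $L$ has genus $0$, so $L$ is a rational function field. The place $X=\infty$
splits completely in $L$, and $X+\delta$ has a simple pole at each of the $2^n$ places above it. Hence $K/L$ makes
$\cC$ a double cover with rational ramification points $W_0,\ldots,W_g$. The classes $W_i-W_0$ for $1\leq i\leq g$ are
killed by $2$. They are independent over $\FF_2$: a relation would give a function of degree at most $g$ with a
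simple zero at a ramification point, contradicting \eqref{lowdegree}. So $\cJ(\FF_q)$ contains $(\ZZ/2\ZZ)^g$.

Since $\#\cJ(\FF_q)=\prod_v\#E_v(\FF_q)$, it remains to show that $\#E_v(\FF_q)\equiv2\bmod4$.
The only point of order $2$ on $E_v$ is $(0,0)$, and doubling sends the first coordinate $X$ to $(X+v/X)^2$.
A point of order $4$ therefore satisfies $X=v/X$, and then $y=Y/X$ satisfies $y^2+y=\delta$.
This equation has no solution in $\FF_q$.
\end{proof}

\begin{remark}
Jacobians of curves of this kind were decomposed by van der Geer and van der Vlugt \cite{GV} in connection with
Kloosterman sums. That such composita are hyperelliptic is also the basis of the Weil descent method of Gaudry, Hess and
Smart \cite{GHS}.
\end{remark}

\subsection{Small and large primes}
Put $I=\FF_2^n\setminus\{0\}$, so $\#I=g$. Let $U\subset\mathbb{A}^n_{\FF_2}$ be the complement of the hyperplanes
$\varepsilon\cdot\mathbf v=0$ for $\varepsilon\in I$. A point $\mathbf v\in U(\FF_q)$ is an ordered basis of a
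subspace $V$ as in Prop.~\ref{fibre}, whose nonzero elements are the $\varepsilon\cdot\mathbf v$.
Note that $\#U(\FF_q)\sim q^n$ as $q\to\infty$.

For odd $M$, let $\Delta_q(M)$ be the set of tuples $(\gamma_\varepsilon)_{\varepsilon\in I}$ of $2\times2$ matrices over
$\ZZ/M\ZZ$ that all have determinant $q$. The action of Frobenius on the groups $E_{\varepsilon\cdot\mathbf v}[M]$ defines
an element $\gamma(\mathbf v)\in\Delta_q(M)$, up to conjugation by $\text{GL}_2(\ZZ/M\ZZ)^I$.

\begin{lem}\label{equi}
Let $M$ be odd and let $\Sigma\subseteq\Delta_q(M)$ be stable under this conjugation. The proportion of
$\mathbf v\in U(\FF_q)$ with $\gamma(\mathbf v)\in\Sigma$ is $\#\Sigma/\#\Delta_q(M)+O_{n,M}(q^{-1/2})$.
\end{lem}
\begin{proof}
The curve $E_v$ is the quadratic twist of $E^0_v\colon Y^2+XY=X^3+vX$. Twisting changes the sign of Frobenius, and
$\Delta_q(M)$ is stable under this change. So we may work with the curves $E^0_{\varepsilon\cdot\mathbf v}$, which form
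families over $U/\FF_2$. By the Chebotarev theorem for varieties over finite fields \cite[Ch.~9]{KS}, it suffices to show
that the geometric monodromy group $G\subseteq\SL_2(\ZZ/M\ZZ)^I$ of their $M$-torsion is the full product.

The curve $E^0_v$ is isomorphic to $Y^2+XY=X^3+j^{-1}$ with $j=v^{-2}$. By Igusa's theorem \cite{Igusa}, the Galois group of
its $M$-torsion over $\overline{\FF}_2(j)$ is $\SL_2(\ZZ/M\ZZ)$. This group is unchanged under purely inseparable and purely
transcendental extensions of the base field. Hence $G$ projects onto each factor.

At the generic point of the hyperplane $\varepsilon\cdot\mathbf v=0$, the curve $E^0_{\varepsilon\cdot\mathbf v}$ has
multiplicative reduction with discriminant of valuation $2$, and all the other curves have good reduction. Since $M$ is odd,
the theory of the Tate curve provides an inertia element in $G$ whose component at $\varepsilon$ is
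$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable basis, and whose other components are trivial.
The conjugates of this matrix generate $\SL_2(\ZZ/M\ZZ)$. So $G$ contains each factor.
\end{proof}

Lemma~\ref{equi} handles finitely many primes at a time. For all other primes we use that a failure of cyclicity in a
product of groups is already visible in one or two of the factors.

\begin{lem}\label{tail}
Let $z\geq3$. The number of $\mathbf v\in U(\FF_q)$ such that
$\prod_{\varepsilon\in I}E_{\varepsilon\cdot\mathbf v}(\FF_q)[\ell]$ is not cyclic for some $\ell>z$ is
$O_n\big(q^n(z^{-1}+q^{-1/8})\big)$.
\end{lem}
\begin{proof}
Let $N_1$ be the number of $v\in\FF_q^\times$ with $E_v[\ell]\subseteq E_v(\FF_q)$ for some $\ell>z$. Let $N_2$ be the
number of pairs $(v,v')$ such that $\#E_v(\FF_q)$ and $\#E_{v'}(\FF_q)$ have a common prime factor $\ell>z$.
Any two of the linear forms $\varepsilon\cdot\mathbf v$ are linearly independent over $\FF_q$. So the number to be
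estimated is at most $gq^{n-1}N_1+g^2q^{n-2}N_2$.

If $E_v[\ell]\subseteq E_v(\FF_q)$ then $\ell|(q-1)$. In that case $E_v$ gives $(\ell^3-\ell)/2$ rational points on the
modular curve $X(\ell)/\FF_q$ attached to a fixed value of the Weil pairing. This curve has genus $O(\ell^3)$, so by the
Hasse--Weil bound there are $O(q/\ell^3+\sqrt q)$ such $v$. Summing over the prime divisors $\ell>z$ of $q-1$ gives
\[ N_1=O(q/z+\sqrt q\log q). \]

If $\ell$ divides $\#E_v(\FF_q)$, then $E_v$ gives at least $(\ell-1)/2$ rational points on $X_1(\ell)$, which has genus
$O(\ell^2)$. For $\ell\leq q^{1/4}$ there are therefore $O(q/\ell)$ such $v$. The primes $z<\ell\leq q^{1/4}$ thus
contribute $O(q^2/z)$ to $N_2$.

For the remaining primes, count the pairs $(h,h')$ of integers in $[q+1-2\sqrt q,\,q+1+2\sqrt q]$ that have a common prime
factor $\ell>q^{1/4}$. There are $O(\sqrt q)$ pairs with $h=h'$. If $h\neq h'$ then $\ell\leq4\sqrt q$, so the number of
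these pairs is at most
\[ \sum_{q^{1/4}<\ell\leq4\sqrt q}(8\sqrt q/\ell)^2=O(q^{3/4}). \]
By Deuring's theorem \cite[Thm.~4.6]{Schoof}, the number of ordinary elliptic curves over $\FF_q$ with trace $\tau$ is the
Kronecker class number of discriminant $\tau^2-4q$. Counting reduced forms shows that this is $O_\eta(q^{1/2+\eta})$ for every
$\eta>0$. With $\eta=1/16$, each pair $(h,h')$ comes from $O(q^{9/8})$ pairs $(v,v')$. Hence
\[ N_2=O(q^2/z+q^{15/8}), \]
and the lemma follows.
\end{proof}

\subsection{Prescribing the class group}
\begin{thm}\label{oddgroups}
Let $A$ be a finite abelian group of odd order, and let $n\geq1$ be such that $A$ can be generated by $g=2^n-1$ elements.
For every sufficiently large $f$ there is a real quadratic function field $K$ over $\FF_{2^f}$ of genus $g$ with
\[ \Cl(\cO_K)\cong A\times(\ZZ/2\ZZ)^g .\]
In particular, $A$ is both the odd part of $\Cl(\cO_K)$ and its subgroup of squares.
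\end{thm}
\begin{proof}
For $\mathbf v\in U(\FF_q)$ put $G(\mathbf v)=\prod_{\varepsilon\in I}E_{\varepsilon\cdot\mathbf v}(\FF_q)_{\rm odd}$.
For an odd prime $\ell$, let $A_\ell$ be the $\ell$-primary part of $A$ and write $\#A_\ell=\ell^{e}$ with $e=e(\ell)$.
Call $\mathbf v$ \emph{good at $\ell$} if
\[
\begin{array}{ll}
G(\mathbf v)[\ell^{e+1}]\cong A_\ell & \text{in case }\ell\mid\#A,\\[2pt]
G(\mathbf v)[\ell]\text{ is cyclic} & \text{in case }\ell\nmid\#A.
\end{array}
\]
In the first case $G(\mathbf v)$ has no element of order $\ell^{e+1}$, so its $\ell$-primary part is isomorphic to $A_\ell$.
In both cases the condition concerns only the kernel of $\gamma(\mathbf v)-1$ modulo $\ell^{e+1}$. Let $\rho_\ell(q)$ be the
proportion of the elements of $\Delta_q(\ell^{e+1})$ that satisfy it.

We claim that $\prod_{\ell\text{ odd}}\rho_\ell(q)\geq c$ for some $c>0$ independent of $q$.
Write $A_\ell\cong\prod_{\varepsilon\in I}\ZZ/\ell^{e_\varepsilon}\ZZ$ with all $e_\varepsilon\geq0$, and let
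$\gamma_\varepsilon$ be the companion matrix of
\[ T^2-(q+1-\ell^{e_\varepsilon})T+q .\]
Then $\gamma_\varepsilon-1$ has determinant $\ell^{e_\varepsilon}$ and an entry equal to $1$. So its kernel modulo $\ell^{e+1}$ is
cyclic of order $\ell^{e_\varepsilon}$. This tuple satisfies the condition, and hence
$\rho_\ell(q)\geq\ell^{-3g(e+1)}$ for every odd $\ell$.

Now let $\ell\nmid\#A$. Of the $\ell^3-\ell$ matrices over $\FF_\ell$ with determinant $q$, at most $\ell^2+\ell$ have the
eigenvalue $1$. The condition fails only if some $\gamma_\varepsilon$ is the identity, or two of the $\gamma_\varepsilon$ have the
eigenvalue $1$. Therefore
\[ 1-\rho_\ell(q)\leq\frac{g}{\ell^3-\ell}+\binom g2\frac1{(\ell-1)^2}\leq\frac{g^2}{(\ell-1)^2}. \]
Using the first bound for finitely many $\ell$ and the second one for all others proves the claim.

Take $z\geq\max(3,\#A)$, and let $M$ be the product of $\ell^{e(\ell)+1}$ over the odd primes $\ell\leq z$.
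By Lemma~\ref{equi} and the Chinese remainder theorem, the proportion of $\mathbf v\in U(\FF_q)$ that are good at all odd
$\ell\leq z$ is at least $c-O_{n,M}(q^{-1/2})$. By Lemma~\ref{tail}, the proportion that fail to be good at some $\ell>z$ is
$O_n(z^{-1}+q^{-1/8})$. Choose first $z$ and then $q$ sufficiently large. Then some $\mathbf v\in U(\FF_q)$ is good at every odd prime.

For this $\mathbf v$ one has $G(\mathbf v)\cong A\times Z$ with $Z$ cyclic of odd order. Prop.~\ref{fibre} provides a double cover
of genus $g$ with
\[ \cJ(\FF_q)\cong A\times(\ZZ/2\ZZ)^g\times Z, \]
and Lemma~\ref{generate} with $B=A\times(\ZZ/2\ZZ)^g$ completes the proof.
\end{proof}

\begin{remark}
Counting elliptic curves by means of modular curves and class numbers, as in Lemma~\ref{tail}, follows Lenstra \cite{Lenstra}
and Howe \cite{Howe}. Cyclicity statistics for a single elliptic curve over $\FF_q$ are due to Vl\u{a}du\c{t} \cite{Vladut}.
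What makes these tools sufficient in genus $2^n-1$ is that the elliptic factors are pairwise independent, although together they
depend on only $n$ parameters.
\end{remark}

All our results need $q$ to be large compared with $g$, because of \eqref{weil}. They do not prove the conjecture of Gauss over a
fixed constant field. The following questions lie in between.

\begin{question}
Given $g$, does a real quadratic function field of genus $g$ and class number one exist over every sufficiently large finite field?
\end{question}

\begin{question}
The factor $(\ZZ/2\ZZ)^g$ in Thm.~\ref{oddgroups} comes from the ramified primes. Can it be avoided? More generally, is every finite
abelian group the full class group of a real quadratic function field?
\end{question}

\end{document}
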